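\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\eps}{\varepsilon}
\title{Integrable and non-integrable dynamics\\ of peakons and cliffs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We study the finite-dimensional reductions of the $b$-family of peakon equations on the line. For general $b$, their Liouville integrability has been known only for two peakons. We prove that the $N$-peakon system is Liouville integrable, with real-analytic integrals, for every $N$, every $b\neq1$ and every choice of signs of the amplitudes. For $b>1$ and positive amplitudes it is globally and canonically conjugate to the Camassa-Holm peakon system. A Hamiltonian form is found for the remaining value $b=1$. This system, and likewise the system of $N$ cliffs at $b=0$, is analytically integrable modulo translations for all amplitudes if and only if $N\leq4$.
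\end{abstract}

\section{Introduction}

The subject of this note is the family of equations
\begin{equation}\label{pde}
m_t+um_x+b\,u_xm=0,\qquad m=u-u_{xx},
\end{equation}
with real parameter $b$. It contains the Camassa-Holm equation \cite{ch} at $b=2$ and the Degasperis-Procesi equation \cite{dp} at $b=3$, and these are the only members that pass the symmetry test for integrability \cite{mn}.

Every member has peakon solutions $u=\sum_{j=1}^Np_je^{-|x-q_j|}$. We take $q_1<\dots<q_N$ and $p_j\neq0$, and write
$$
\alpha=b-1,\qquad g_{jk}=e^{-|q_j-q_k|},\qquad G_{jk}=\sgn(j-k)(1-g_{jk}).
$$
The equations of motion are
\begin{equation}\label{peak}
\dot q_j=\sum_kp_kg_{jk},\qquad \dot p_j=\alpha p_j\sum_k\sgn(j-k)\,p_kg_{jk}.
\end{equation}
Degasperis, Holm and Hone \cite{dhh} showed that for $b\neq1$ they are generated by $H=\sum_jp_j$ with the bracket
\begin{equation}\label{pb}
\{q_j,q_k\}=\alpha^{-1}G_{jk},\quad \{q_j,p_k\}=p_kg_{jk},\quad
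\{p_j,p_k\}=\alpha\sgn(j-k)\,p_jp_kg_{jk};
\end{equation}
see also \cite{hh}. They proved Liouville integrability for $N=2$, and expected it for larger $N$ only when $b=2,3$. At $b=0$ they also found superpositions of $N$ cliffs with constant amplitudes $a_j$, whose positions in a moving frame obey
\begin{equation}\label{cliff}
\dot q_j=\sum_ka_kG_{jk},
\end{equation}
and they noted that this system is integrable for $N=2,3$.

The peakon equations have since been solved explicitly for $b=2$ \cite{bss} and $b=3$ \cite{ls}. For other values of $b$ the expectation of non-integrability is restated in \cite{hl}. The known integrals are $H$ and
\begin{equation}\label{P}
P=\prod_{j=1}^Np_j\prod_{j=1}^{N-1}(1-g_{j,j+1})^{\alpha}
\end{equation}
(see \cite{bh,cq}). The recent proof by Chen and Qiao \cite{cq} of peakon stability for $b>1$ uses monotone quantities in place of further integrals. At $b=1$ the amplitudes are constant and the bracket (\ref{pb}) is singular; the two-body solution is given in \cite{zha}.

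Here we examine these questions in the class of real-analytic integrals, where the answer is not the expected one. We first find global coordinates in which (\ref{pb}) is constant. They show that (\ref{peak}) is Liouville integrable for all $N$ and all $b\neq1$ (Theorem \ref{t1}). For $b>1$ and positive amplitudes we obtain global action-angle variables, in which the system does not depend on $b$ (Theorem \ref{t2}). Non-integrability occurs instead at $b=1$, where peakons form bound states, and for the cliffs. Both of these systems are always integrable for $N\leq4$ (Theorem \ref{t3}). For each $N\geq5$, and generic amplitudes among those admitting the travelling waves described in Section 4, both fail to be integrable modulo translations (Theorem \ref{t4}).

The integrals that we construct are defined by means of the flow. We do not claim that they are algebraic, or that they extend to $p_j=0$. Thus our results leave untouched the version of the expectation in \cite{dhh} that asks for integrals polynomial in the amplitudes.

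\section{Flat coordinates and cross-sections}

On the chamber $\mathcal Q=\{q_1<\dots<q_N\}$ consider the bracket $[q_j,q_k]=G_{jk}$. Put $Y_j=e^{q_j}$, $Y_0=0$, and
$$
s_j=\log(Y_j-Y_{j-1}).
$$
The $s_j$ map $\mathcal Q$ analytically onto $\R^N$, with analytic inverse. Since $[Y_j,Y_k]=Y_k(Y_j-Y_k)$ for $j\geq k$, we have $[s_j,Y_k]=Y_k$ for $k<j$. Hence
\begin{equation}\label{flat1}
[s_j,s_k]=\sgn(j-k).
\end{equation}

For $b\neq1$, fix a \emph{sector}, that is, a choice of signs of the $p_j$. Set $\ell_j=\alpha^{-1}\log|p_j|$ and $[\,,]=\alpha\{\,,\}$. Then (\ref{pb}) becomes
$$
[q_j,q_k]=G_{jk},\qquad [q_j,\ell_k]=g_{jk},\qquad[\ell_j,\ell_k]=\sgn(j-k)g_{jk}.
$$
The functions $\tilde s_j=q_j-\ell_j$ satisfy $[\tilde s_j,q_k]=G_{jk}+g_{jk}$, so that
$$
[\tilde s_j,Y_k]=Y_k\quad(k\leq j),\qquad [\tilde s_j,Y_k]=2Y_j-Y_k\quad(k\geq j).
$$
Also $[\tilde s_j,\ell_k]=0$ for $k<j$. It follows that $[\tilde s_j,s_k]$ equals $1$ for $k\leq j$ and $-1$ for $k>j$, and that $[\tilde s_j,\tilde s_k]=1$ for $k<j$. Thus $\zeta=(s_1,\tilde s_1,\dots,s_N,\tilde s_N)$ identifies the sector with $\R^{2N}$, and
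\begin{equation}\label{flat2}
[\zeta_i,\zeta_k]=\sgn(i-k).
\end{equation}
In particular the Jacobi identity is evident.

The matrix $\sgn(i-k)$, which is familiar from Lotka-Volterra systems \cite{lv}, is invertible when its size is even and has corank one otherwise. Let $Z=\sum_j\partial/\partial q_j$ be the generator of translations; it shifts every flat coordinate at unit rate. In either (\ref{flat1}) or (\ref{flat2}), let $K$ be the alternating sum of the flat coordinates, beginning with $+s_1$. In even dimension $[f,K]=Zf$ for all $f$. In odd dimension $K$ is a Casimir and $ZK=1$. For the peakons, $K=\alpha^{-1}\log|P|$.

Flat coordinates are useful because of the following elementary fact.

\begin{lemma}\label{cross}
Let $H$ be analytic on $\R^{2n}$, equipped with a constant non-degenerate bracket. Suppose that $S$ is a linear function with $\{S,H\}>0$ everywhere, and that every maximal trajectory meets the hyperplane $S=0$. Then there are analytic functions $F_2,\dots,F_n$ such that $H,F_2,\dots,F_n$ are in involution and everywhere independent. If $K$ is linear, $\{S,K\}=0$ and $\{H,K\}$ is constant, then the $F_i$ may be chosen to commute with $K$.
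\end{lemma}

\begin{proof}
Each trajectory crosses $S=0$ exactly once, and transversally. The map $\pi$ that sends a point to this crossing is therefore analytic. Choose a Lagrangian subspace of linear functions containing $S$ (and $K$, if given), with basis $S,f_2,\dots,f_n$. The functions $F_i=f_i\circ\pi$ are first integrals.

On $S=0$ we have $F_i=f_i$, so there $dF_i-df_i$ is a multiple of $dS$. Hence on $S=0$ the $dF_i$ are independent and $\{F_i,F_j\}=\{F_i,S\}=0$. As $\{H,S\}\neq0$, the form $dH$ is not in their span. The flow carries independence and involution to the whole space.

Finally, the translations generated by $K$ preserve $S$, the $f_i$ and the vector field. So they preserve the $F_i$.
\end{proof}

\section{Peakon dynamics and action-angle variables}

Introduce the gaps and the one-sided sums
$$
d_j=q_{j+1}-q_j,\quad x_j=e^{-d_j},\quad L_j=\sum_{k<j}p_kg_{jk},\quad R_j=\sum_{k>j}p_kg_{jk},
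$$
with $R_0=0$. Then $\dot q_j=p_j+L_j+R_j$ and $\dot\ell_j=L_j-R_j$.

Between $q_{j-1}$ and $q_j$ we have $e^xu=\text{const}+\beta e^{2x}$, where $\beta Y_{j-1}=R_{j-1}$ and $\beta Y_j=p_j+R_j$. Since $\dot Y_j=Y_ju(q_j)$, it follows that $\dot Y_j-\dot Y_{j-1}=\beta(Y_j^2-Y_{j-1}^2)$. So the equations of motion read
\begin{equation}\label{flateq}
\dot s_j=p_j+R_{j-1}+R_j,\qquad \dot{\tilde s}_j=p_j+2R_j.
\end{equation}
Each amplitude is therefore the time derivative of a \emph{linear} function of $\zeta$:
\begin{equation}\label{X}
X_j=\tilde s_j-2\sum_{i\leq j}(\tilde s_i-s_i),\qquad \dot X_j=p_j,\qquad ZX_j=1.
\end{equation}

\begin{theorem}\label{t1}
Let $b\neq1$ and let $N$ be arbitrary. In every sector, (\ref{peak}) has $N$ real-analytic first integrals, including $H$, which are in involution for (\ref{pb}) and independent at every point. If the amplitudes are not all of the same sign, these integrals can be chosen translation invariant.
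\end{theorem}

\begin{proof}
Choose constants $\chi_j$ with $\chi_jp_j>0$ in the sector, and put $S=\sum_j\chi_jX_j$. By (\ref{flateq}) and (\ref{X}) there are constants $\delta,\delta'>0$ with
$$
\dot S\geq\delta\sum_j|p_j|\geq\delta'|\dot\zeta|.
$$
Suppose that $S$ is bounded above on a maximal forward trajectory. The trajectory then has finite length, so it stays in a compact subset of $\R^{2N}$ and exists for all $t\geq0$. On that compact set $\dot S$ has a positive lower bound, which is a contradiction. The same argument applies backwards in time. Thus $S$ takes every real value on every maximal trajectory, even one that ends in a collision, and Lemma \ref{cross} applies.

If the signs are mixed we can take $\sum_j\chi_j=0$. Then $ZS=ZH=0$, and the last part of the lemma gives translation invariance.
\end{proof}

Composing $\pi$ with coordinates on the hyperplane $S=0$ gives in fact $2N-1$ independent analytic integrals.

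When $b>1$ and the amplitudes are positive there is a more natural choice of integrals, namely the asymptotic speeds. The method goes back to Moser \cite{moser}, and was developed for particles with repulsive potentials in \cite{hub,gz,mno}.

\begin{theorem}\label{t2}
Let $b>1$. On the sector where all $p_j>0$, the limits
$$
c_j=\lim_{t\to\infty}p_j(t),\qquad \phi_j=\lim_{t\to\infty}\big(q_j(t)-tp_j(t)\big)
$$
exist and define an analytic diffeomorphism $\mathcal W=(\phi,c)$ onto the whole of $\R^N\times\{0<c_1<\dots<c_N\}$. With $\psi_j=\phi_j+\frac1{2\alpha}\sum_k\sgn(j-k)\log c_k$,
\begin{equation}\label{aa}
\{\psi_j,\psi_k\}=\{c_j,c_k\}=0,\qquad\{\psi_j,\log c_k\}=\delta_{jk},\qquad H=\sum_jc_j.
\end{equation}
\end{theorem}

\begin{proof}
Solutions are global, because $|\dot\zeta|$ is bounded in terms of $H$. Since $p_j\leq H$ and $P$ is conserved, each trajectory satisfies $p_j\geq\delta$ for some $\delta>0$. As in \cite[Lemma 2.1]{cq},
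$$
\frac{d}{dt}\sum_{k>j}p_k=\alpha\sum_{i\leq j<k}p_ip_kg_{ik}\geq\alpha\delta^2x_j.
$$
So each $x_j$ is integrable on $[0,\infty)$ and, being Lipschitz, tends to zero. The quantities $\dot p_j$ and $\dot q_j-p_j$ are $O(\sum_ix_i)$. Hence the $c_j$ exist and $0<c_1\leq\dots\leq c_N$.

Suppose that $c_i=\dots=c_k$ is a maximal block of equal speeds, with $i<k$. Then $L_i$ and $R_k$ vanish or decay exponentially. Integrating $\dot p_i\leq\alpha p_iL_i$ and $\dot p_k\geq-\alpha p_kR_k$ from $t$ to $\infty$, we find that $p_k-p_i$ is bounded above by an exponentially decaying function. So $q_k-q_i$ is bounded above, contrary to $x_i\to0$.

The speeds are thus distinct and the $x_j$ decay exponentially. Therefore $\mathcal W$ is defined, and it intertwines the flow with the free flow $(\phi,c)\mapsto(\phi+tc,c)$.

Next consider the convex complex domain
$$
U(\eps,D)=\{\re d_j>D,\ \ \re p_1>\eps,\ \ \re(p_{j+1}-p_j)>\eps,\ \ |p_j|<1/\eps\}.
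$$
Fix $\eps$ and take a solution starting in $U(\eps,D)$. As long as $\re d_j\geq D+\eps t/2$ and $|p_j|\leq2/\eps$ for all $j$, we have
$$
|\dot p|+|\dot q-p|\leq Ce^{-D-\eps t/2},
$$
with $C$ independent of $D$. For large $D$ this keeps $p$ within $O(e^{-D})$ of its initial value and keeps $\re\dot d_j>\eps/2$. So the bounds hold for all $t\geq0$. The limits defining $\mathcal W$ are then uniform on $U(\eps,D)$, where $\mathcal W$ is holomorphic and differs from the identity by $O(e^{-D})$.

By Cauchy's estimate, $\|d\mathcal W-I\|\leq\frac12$ on $U(2\eps,D+1)$ for large $D$. Hence $\mathcal W$ is an injective local diffeomorphism on the real part of this domain. By the contraction principle its image contains the real part of $U(3\eps,D+2)$. Any two trajectories, of the peakon flow or of the free flow, eventually remain in $U(3\eps,D+2)$, provided that $\eps$ is small enough. The intertwining relation now shows that $\mathcal W$ is everywhere analytic and non-singular, and that it is injective and surjective.

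The flow preserves (\ref{pb}), and the limits may be differentiated. Letting $t\to\infty$ in the brackets of $q_j-tp_j$ and $p_k$ gives
$$
\{c_j,c_k\}=0,\qquad\{\phi_j,c_k\}=c_k\delta_{jk},\qquad\{\phi_j,\phi_k\}=\alpha^{-1}\sgn(j-k).
$$
These relations are equivalent to the brackets in (\ref{aa}).
\end{proof}

Neither (\ref{aa}) nor the range of $(\psi,c)$ depends on $b$. So for every $b>1$ the positive $N$-peakon flow is conjugate to that of the Camassa-Holm equation, by an analytic diffeomorphism that respects the brackets (\ref{pb}) and commutes with translations. It is also bi-Hamiltonian: the bracket that makes $(\psi,c)$ canonical is compatible with (\ref{aa}), and gives the same flow from $\frac12\sum_jc_j^2$.

The negative sector is obtained by $(p,t)\mapsto(-p,-t)$. Thus for $b>1$ every sector has a complete set of translation invariant integrals. For $b<1$ and amplitudes of one sign, we have not decided whether the integrals in Theorem \ref{t1} can be made translation invariant.

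\section{Constant amplitudes and bound states}

At $b=1$ the amplitudes $p_j=a_j$ are constants, and (\ref{peak}) reduces to
\begin{equation}\label{b1}
\dot q_j=\sum_ka_kg_{jk}.
\end{equation}
We treat this system and the cliffs together, for $N\geq2$ and $a_j\neq0$. We put $\sigma=1$ for (\ref{b1}) and $\sigma=-1$ for (\ref{cliff}). In both cases the gaps satisfy
\begin{equation}\label{gap}
\dot d_j=(1-x_j)(C_{j+1}-\sigma A_j),\qquad A_j=a_j+x_{j-1}A_{j-1},\quad C_j=a_j+x_jC_{j+1},
\end{equation}
with $x_0=x_N=0$.

The cliff system is generated by $H=\sum_ja_jq_j$ with the bracket $[\,,]$ on $\mathcal Q$ \cite{dhh}. The same bracket serves for (\ref{b1}). Indeed, with $y_j=2\log(2\sinh\frac12d_j)$ one has
$$
[q_k,y_j]=-(g_{kj}+g_{k,j+1}),\qquad[q_k,q_1]=1-g_{k1},\qquad[q_k,q_N]=g_{kN}-1.
$$
Choose $\beta_0,\dots,\beta_N$ with $a_j=\beta_{j-1}+\beta_j$. Then (\ref{b1}) takes the form
\begin{equation}\label{H1}
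\dot q_k=[q_k,H]+\beta_0+\beta_N,\qquad H=\beta_Nq_N-\beta_0q_1-\sum_{j=1}^{N-1}\beta_jy_j.
\end{equation}

In both systems $ZH$ is constant. The bracket descends to the space of gaps $\mathcal G$, on which the $s_j-s_1$ are linear coordinates. We normalize $H$ according to the parity of $N$.

If $N$ is odd, then $\mathcal G$ is symplectic. We subtract $(ZH)K$ from $H$, which makes $H$ a Hamiltonian for (\ref{gap}) on $\mathcal G$.

If $N$ is even, then $\mathcal Q$ is symplectic, while $\mathcal G$ has corank one and Casimir $K$. We absorb the drift in (\ref{H1}) by adding $(\beta_0+\beta_N)K$ to $H$. For both systems,
\begin{equation}\label{Delta}
-\dot K=ZH=\Delta:=\sum_j(-\sigma)^ja_j.
\end{equation}

We call either system \emph{integrable modulo translations} if there are real-analytic functions $F_2,\dots,F_{\lfloor N/2\rfloor}$ of the gaps such that $H$ and the $F_i$ are in involution and functionally independent. This is Liouville integrability on $\mathcal G$ for odd $N$, and on $\mathcal Q$, with translation invariant $F_i$, for even $N$.

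There is a family of travelling waves. Given $c>0$ and $\xi\in(0,1)^{N-1}$, set $\xi_0=\xi_N=0$ and
\begin{equation}\label{amp}
\theta_j=\frac{1-\sigma\xi_j}{1+\sigma\xi_j},\qquad a_j=\frac c2\,\sigma^j(\theta_{j-1}+\theta_j).
\end{equation}
At $x_j=\xi_j$, the recursions in (\ref{gap}) are solved by $A_j=\frac c2\sigma^j(1+\theta_j)$ and $C_{j+1}=\sigma A_j$. So $\xi$ is an equilibrium of (\ref{gap}), and there
\begin{equation}\label{speed}
\sum_ka_kg_{jk}=A_j+\xi_jC_{j+1}=c\,\sigma^j.
\end{equation}

Let $\mathcal A_\sigma$ be the set of amplitudes (\ref{amp}). It is the image of an open convex cone, with coordinates $(c,c\theta_1,\dots,c\theta_{N-1})$, under a linear map. For odd $N$ this map is invertible, so $\mathcal A_\sigma$ is open in $\R^N$. For even $N$ it has a one-dimensional kernel, and $\mathcal A_\sigma$ is open in the hyperplane $\Delta=0$.

If $\sigma=1$ and $a\in\mathcal A_1$, then $0<\theta_j<1$ for $0<j<N$. Taking $\beta_j=c\theta_j/2$ in (\ref{H1}) gives the integral
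\begin{equation}\label{convex}
\frac c2\sum_{j=1}^{N-1}(d_j-\theta_jy_j).
\end{equation}
This function is proper on $\mathcal G$, has positive definite Hessian, and attains its minimum at $\xi$. So for these positive amplitudes \emph{every} solution is a bound state, with gaps bounded away from $0$ and $\infty$ for all time. An example with $N=5$ is $a=(3,2,2,2,3)$.

\begin{theorem}\label{t3}
The systems (\ref{b1}) and (\ref{cliff}) are integrable modulo translations in each of the following cases:
\begin{itemize}
\item[(i)] $N\leq4$;
\item[(ii)] $N$ is even and $\Delta\neq0$;
\item[(iii)] all $a_j>0$, and either $\sigma=-1$ or $a$ lies outside the closure of $\mathcal A_1$.
\end{itemize}
\end{theorem}

\begin{proof}
Both flows are complete, since the $\dot s_j$ are bounded. In case (ii), apply Lemma \ref{cross} with $S=-K/\Delta$, using (\ref{Delta}).

For $N\leq3$ the function $H$ is all that is needed. For $N=4$ and $\Delta=0$ take $F_2=K$. It is independent of $H$, because its flow fixes the gaps and (\ref{gap}) does not. Together with (ii), this proves (i).

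For (iii) it suffices to find $S=\sum_j\chi_js_j$ with $\sum_j\chi_j=0$ and $\inf\dot S>0$. Lemma \ref{cross} then applies on $\mathcal Q$ for even $N$, and on $\mathcal G$ for odd $N$. For the cliffs take $S=s_2-s_1=\log(e^{d_1}-1)$, for which $\dot S=A_1+C_2\geq a_1+a_2$.

For $\sigma=1$ the first equation in (\ref{flateq}) still holds. The vector $(R_j)$ lies in the compact convex set
$$
\Pi=\{R_0=R_N=0,\quad 0\leq R_j\leq a_{j+1}+R_{j+1}\ \ (0<j<N)\}.
$$
If the image of $\Pi$ under $R\mapsto(a_j+R_{j-1}+R_j)_j$ misses the line spanned by $(1,\dots,1)$, a separating functional gives $S$. Otherwise some $R\in\Pi$ satisfies $a_j+R_{j-1}+R_j=c>0$ for all $j$. Then $0\leq R_j\leq c/2$, and $\theta_j=1-2R_j/c$ exhibits $a$ as a point of the closure of $\mathcal A_1$.
\end{proof}

\section{Small divisors and non-integrability}

We now show that the bound $N\leq4$ is sharp. Recall that a set is residual if it contains a countable intersection of dense open sets.

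\begin{theorem}\label{t4}
Let $N\geq5$ and $\sigma=\pm1$. For all $a$ in a residual subset of $\mathcal A_\sigma$, the corresponding system (\ref{b1}) or (\ref{cliff}) is not integrable modulo translations.
\end{theorem}

We use the following theorem of Ito \cite{ito} (see also \cite{zung}). Suppose that an analytic Hamiltonian with $n$ degrees of freedom has an equilibrium with eigenvalues $\pm\lambda_1,\dots,\pm\lambda_n$, where the $\lambda_i$ are rationally independent. If it is one of $n$ functionally independent analytic functions in involution near that point, then in suitable local holomorphic canonical coordinates $(U,V)$ it depends only on the products $U_iV_i$.

We shall prove that this normal form generically cannot be reached by a convergent transformation. The mechanism is that of Poincar\'e and Siegel \cite{siegel}. General theorems on generic divergence \cite{siegel,pm} do not apply to a prescribed finite-dimensional family, however, so we must show that the small divisors are not cancelled.

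\subsection*{The spectrum and a formal solution}

Put $n=\lfloor(N-1)/2\rfloor\geq2$, and rescale time so that $c=1$ in (\ref{amp}). In the variables $\eta_j=\log(x_j/\xi_j)$, write (\ref{gap}) as $\dot\eta=f(\eta)$, and let $J=f'(0)$. This system is Hamiltonian on symplectic leaves of dimension $2n$. So $J$ has eigenvalues $\pm\lambda_1,\dots,\pm\lambda_n$, together with $0$ when $N$ is even.

\begin{lemma}\label{spec}
The spectrum of $J$ is purely imaginary if $\sigma=1$, and real if $\sigma=-1$.
\end{lemma}

\begin{proof}
For $\sigma=1$, the linearized flow preserves the positive definite Hessian of (\ref{convex}).

For $\sigma=-1$, let $\mathsf G=(g_{jk})$, $\mathsf A=\operatorname{diag}(a_j)$ and $\mathsf D=\operatorname{diag}|a_j|$. By (\ref{speed}), the linearization of (\ref{cliff}) in the positions is $(\mathsf D^{-1}-\mathsf G)\mathsf A$, and $J$ is its quotient by translations. The matrix $\mathsf G$ is positive definite, and its inverse is tridiagonal with off-diagonal entries $-\xi_j/(1-\xi_j^2)$. By (\ref{speed}) again, $\mathsf D-\mathsf G^{-1}$ annihilates the vector $((-1)^j)_j$. Its quadratic form must therefore be
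$$
\sum_j\frac{\xi_j}{1-\xi_j^2}(v_j+v_{j+1})^2\geq0.
$$
Hence $\mathsf D^{-1}\leq\mathsf G$. A product of a semidefinite matrix and a symmetric matrix has real spectrum.
\end{proof}

Choose non-zero eigenvalues $\lambda_1\neq\pm\lambda_2$, and look for a formal solution
\begin{equation}\label{series}
\eta=\sum_{k+l\geq1}\eta_{kl}z_1^kz_2^l,\qquad(\lambda_1z_1\partial_{z_1}+\lambda_2z_2\partial_{z_2})\,\eta=f(\eta),
\end{equation}
in which $\eta_{10}$ and $\eta_{01}$ are eigenvectors. For $k+l\geq2$, the vector $(k\lambda_1+l\lambda_2-J)\eta_{kl}$ is a polynomial in the earlier coefficients $\eta_{k'l'}$ with $k'\leq k$ and $l'\leq l$. If the $\lambda_i$ are rationally independent, the series therefore exists and is unique up to rescaling $z_1$ and $z_2$.

If Ito's theorem applies on the symplectic leaf through $\xi$, then (\ref{series}) converges. Indeed, label the normal coordinates so that $U_1,U_2$ belong to $\lambda_1,\lambda_2$. The surface $V=0$, $U_3=\dots=U_n=0$ is invariant and the flow on it is linear, so its parametrization by $(U_1,U_2)$ is a convergent solution.

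Call $\xi$ \emph{divergent} if the $\lambda_i$ are rationally independent and (\ref{series}) diverges for some choice of the pair $\lambda_1,\lambda_2$. We shall show that divergent points are residual in $(0,1)^{N-1}$.

\subsection*{A limit of weakly coupled oscillators}

Put $E(w)=e^w-1$ and $\kappa_j=\sigma^{j+1}\xi_j$. For small $\xi$ we have $a_j=\sigma^j+O(|\xi|)$, and (\ref{gap}) gives, for either sign $\sigma$,
$$
\dot\eta_j=\kappa_{j-1}E(\eta_{j-1})-\kappa_{j+1}E(\eta_{j+1})+O(|\xi|^2).
$$
Introduce parameters $\eps$ and $\mu_1,\dots,\mu_{N-1}$ by
$$
\kappa_j=\eps^{M+e_j}\mu_j,\qquad M=3n+2,
$$
where $e_1=-1$, $e_2=1$, and $e_{2i-1}=i-1$, $e_{2i}=1-i$ for $i\geq2$. Use the time $\eps^Mt$ and the variables
$$
\eta_1=\eps v_1,\qquad\eta_2=w_1,\qquad\eta_{2i-1}=w_i,\qquad\eta_{2i}=\eps^{i-1}v_i\quad(i\geq2).
$$
From now on $f$, $J$ and (\ref{series}) refer to these variables. The Taylor coefficients of $f$ are rational in $(\eps,\mu)$ and regular at $\eps=0$. Since $|e_j|\leq n$, the remainder $O(|\xi|^2)$ contributes $O(\eps^{M-3n})=O(\eps^2)$. Thus
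\begin{equation}\label{osc}
\begin{aligned}
v_1'&=-\mu_2E(w_1)+O(\eps^2),\\
w_1'&=\mu_1\big(v_1+\tfrac12\eps v_1^2\big)-\eps\mu_3E(w_2)+O(\eps^2),\\
w_2'&=-\mu_4v_2+O(\eps),\\
w_i'&=\mu_{2i-2}v_{i-1}-\mu_{2i}v_i+O(\eps)\qquad(i\geq3),\\
v_i'&=\mu_{2i-1}E(w_i)+O(\eps)\qquad(i\geq2),
\end{aligned}
\end{equation}
with $\mu_N=0$. At $\eps=0$ the system is block triangular, the first two blocks are uncoupled, and $\lambda_i^2=-\mu_{2i-1}\mu_{2i}$.

Now let the parameters be complex. Let $\mathcal U\subset\C^N$ be the Zariski open set of $(\eps,\mu)$ where $f$ is defined and $J$ has simple spectrum. The choices of $(\lambda_1,\lambda_2)$ form a finite unramified covering of $\mathcal U$. With finitely many values of $r$ excluded, this covering contains the curve
$$
\gamma(r):\quad\eps=0,\quad(\mu_1,\mu_2,\mu_3,\mu_4)=(-1,1,1,-r^2),\quad(\lambda_1,\lambda_2)=(1,r).
$$
Here the other $\mu_j$ are fixed so that $1,\lambda_3,\dots,\lambda_n$ are rationally independent.

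Let $\mathcal V$ be the component of the covering that contains $\gamma$. It is a smooth irreducible variety and maps onto $\mathcal U$. It is preserved by $\lambda_2\mapsto-\lambda_2$, which exchanges $\gamma(r)$ and $\gamma(-r)$.

Normalize the $w_1$-component of $\eta_{10}$ and the $w_2$-component of $\eta_{01}$ to be $1$. This is possible on a Zariski open subset $\mathcal V^\circ$ containing $\gamma$. All the $\eta_{kl}$ are then rational functions on $\mathcal V^\circ$. Put $\rho=\lambda_2/\lambda_1$.

\begin{lemma}\label{pole}
For all but finitely many negative rationals $r_0$, the fibre $\rho=r_0$ in $\mathcal V^\circ$ is irreducible. Moreover, if $r_0=-(k+1)/l$ with $k,l\geq1$, then $\eta_{kl}$ has a pole along this fibre.
\end{lemma}

\begin{proof}
Suppose that a rational function on $\mathcal V^\circ$ is algebraic over $\C(\rho)$. After multiplication by a polynomial in $\rho$ it is integral over $\C[\rho]$, and hence regular, since $\mathcal V^\circ$ is smooth. As $\rho(\gamma(r))=r$, restriction to $\gamma$ gives a root in $\C(r)$ of its minimal polynomial. That polynomial is therefore linear. So $\C(\rho)$ is algebraically closed in the function field of $\mathcal V^\circ$. By Bertini's theorem \cite[Ch.~II, \S6.3]{shaf}, this implies that all but finitely many fibres of $\rho$ are irreducible.

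Assume $r_0\neq-1$, and consider the divisors $k'\lambda_1+l'\lambda_2-\lambda$ that enter $\eta_{kl}$. Those with $\lambda=\pm\lambda_i$ and $i\geq3$ do not vanish at $\gamma(r_0)$. The others equal $\lambda_1$ times a non-zero polynomial in $\rho$. So near $\gamma(r_0)$ the polar set of $\eta_{kl}$, which is either empty or a hypersurface, lies in $\rho=r_0$. It remains to show that $\eta_{kl}$ is not holomorphic at $\gamma(r_0)$.

Take $r\neq r_0$ close to $r_0$; we need only the coefficients up to bidegree $(k,l)$. At $\gamma(r)$ the first two blocks of (\ref{osc}) are $w_1''=E(w_1)$ and $w_2''=r^2E(w_2)$. Hence $w_1=W(z_1)$ and $w_2=W(z_2)$, where $W=z+W_2z^2+\cdots$ solves $(z\partial_z)^2W=e^W-1$. Here $(j^2-1)W_j$ is the coefficient of $z^j$ in $e^W-1-W$, so all $W_j$ are positive by induction. Consequently
$$
e^{W(z)}=1+\sum_{j\geq1}E_jz^j\qquad\text{with all }E_j>0.
$$

Differentiate the first two equations of (\ref{osc}) with respect to $\eps$ at $\gamma(r)$, keeping $\mu$ fixed. Let $\nu$ and $\omega$ consist of the terms of $\partial_\eps v_1$ and $\partial_\eps w_1$ that contain $z_2$. The term $\frac12v_1^2$ and the variations of $\lambda_1,\lambda_2$ contribute only functions of $z_1$. So with $\mathcal D=z_1\partial_{z_1}+rz_2\partial_{z_2}$ we find
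$$
\mathcal D\nu=-e^{W(z_1)}\omega,\qquad\mathcal D\omega=-\nu-E(W(z_2)).
$$
Eliminating $\nu$ and taking the coefficient of $z_1^jz_2^l$ gives
\begin{equation}\label{rec}
\big((j+lr)^2-1\big)\omega_{jl}=\sum_{i=1}^jE_i\,\omega_{j-i,l}-\delta_{j0}\,lrE_l.
\end{equation}
Let $r\to r_0$, so that $lr\to-(k+1)$. For $0\leq j<k$ the factor on the left has a positive limit. By induction on $j$, so does $\omega_{jl}$. For $j=k$ the factor on the left tends to zero, while the right side has a positive limit. Thus $\omega_{kl}$ is unbounded, and $\eta_{kl}$ cannot be holomorphic at $\gamma(r_0)$.
\end{proof}

\subsection*{Proof of Theorem \ref{t4}}

Let $\Omega$ be the open set of real $(\eps,\mu)$ with $\eps>0$ and $\xi\in(0,1)^{N-1}$. Outside a nowhere dense algebraic subset, $\Omega$ is covered by countably many balls $B$ over which all sheets of $\mathcal V$ lie in $\mathcal V^\circ$.

By Lemma \ref{spec}, $\rho$ is real on each sheet over $B$. Using $\lambda_2\mapsto-\lambda_2$, choose a sheet with $\rho<0$. Since $\mathcal V$ is irreducible, $\rho$ is not constant on $B$, so $d\rho\neq0$ on a dense open subset. In that subset the level sets $\rho=r_0$ allowed by Lemma \ref{pole} have dense union. Every open piece of such a level set is a real-analytic hypersurface, and is Zariski dense in the irreducible complex fibre. So $\eta_{kl}$ is unbounded near each of its points, and $k+l$ can be taken as large as we please.

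It follows that, for every $m$, the open set
$$
\{(\eps,\mu)\in B:\ \eta_{kl}\text{ is regular and }|\eta_{kl}|>(k+l)!\ \text{ for some }k+l\geq m\}
$$
is dense in $B$.

Rational independence of the $\lambda_i$ is also a residual condition. Indeed, for a non-zero integer vector $(m_i)$, the product of the sums $\sum_im_i\lambda_i$ over all signs and orderings of the $\lambda_i$ is a rational function of $(\eps,\mu)$. It does not vanish identically on $\eps=0$.

So $\xi$ is divergent for a residual set of points of $\Omega$. The map $(\eps,\mu)\mapsto(\eps,\xi)$ identifies $\Omega$ with $(0,\infty)\times(0,1)^{N-1}$. By the Kuratowski-Ulam theorem, divergent points are residual in $(0,1)^{N-1}$.

If $N$ is odd, then $(c,\xi)\mapsto a$ is a homeomorphism onto $\mathcal A_\sigma$. When $\xi$ is divergent, Ito's theorem excludes integrability.

If $N$ is even, each $a\in\mathcal A_\sigma$ comes from a segment of parameters, which gives a curve of equilibria of (\ref{gap}). By Kuratowski-Ulam again, for a residual set of $a$ the divergent points are dense on this curve. At such a point the eigenvalue $0$ is simple. The tangent to the curve and $dK$ are right and left null vectors of $J$, so their pairing is non-zero. Thus the curve crosses the leaves $K=\text{const}$ transversally there.

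Suppose that the system is integrable modulo translations. As $\Delta=0$, all of $H,F_2,\dots,F_{n+1}$ are functions on $\mathcal G$. By analyticity they can be identically dependent only along a discrete set of the nearby local leaves. Choose a divergent equilibrium on another of these leaves. The restrictions to that leaf include $n$ independent functions in involution. We may take $H$ to be one of them, since it is not constant on the leaf. Ito's theorem then makes (\ref{series}) converge, which is a contradiction. \hfill$\square$

\medskip

For positive amplitudes and $b\geq1$, we conclude that analytic integrability modulo translations can fail precisely when $b=1$ and $N\geq5$. In that case it holds outside the closure of the cone $\mathcal A_1$ of bound states, and fails generically inside $\mathcal A_1$. We have not determined whether it fails at every point of that cone, nor what happens on its boundary.

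\end{document}
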